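\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\hR}{\hat R}
\newcommand{\sC}{\mathcal C}
\newcommand{\sS}{\mathcal S}
\newcommand{\sW}{\mathcal W}
\newcommand{\done}{\hfill$\blacksquare$}

\begin{document}
\title{Secure Broadcasting with Independent Secret Keys:\\ Many Receivers and Limited Key Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A common message is broadcast to several receivers and concealed from an eavesdropper, and each receiver shares its own secret key with the transmitter. The secrecy capacity was known for two receivers with unlimited keys and ordered channels. This paper treats any number of receivers and limited key rates. If all receivers but one are less noisy than the eavesdropper, a single-letter capacity formula is established. The last receiver may have an arbitrary channel if its key is long enough, and an arbitrary key rate if it is degraded with respect to the others. For erasure channels, capacity is determined for every number of receivers and all key rates. For Gaussian channels it is determined exactly for any number of receivers with long keys and for two receivers with arbitrary keys, and within half a bit in all cases. Finally, the layered formula that is exact for these two families is shown to fail for a degraded channel with three receivers.
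\end{abstract}

\section{Introduction}

Information theoretic secrecy has two classical sources. One is a key known only to the legitimate parties, as in Shannon's one-time pad \cite{Shannon}. The other is channel noise, as in the wiretap channel \cite{Wyner,CK}. Kang and Liu \cite{KL} found the capacity when a single receiver has both.

Sending one confidential message to several receivers without keys has been studied, among others, in \cite{KTW,EU,Chia}. Sun \cite{Sun} considered keys on a noiseless channel. Kamel et al.\ \cite{Kamel} studied individual messages on erasure channels with receiver caches, and used keys stored at weak receivers to protect the transmission to other receivers.

The closest work is that of Schaefer, Khisti, and Poor \cite{SKP}, who introduced the \emph{broadcast channel (BC) with independent secret keys}. Their model has two receivers and keys of unlimited rate. They used keys as one-time pads, as fictitious messages in a wiretap code, and in a hybrid of the two. This gave the capacity for every position of the eavesdropper in a degraded chain, and for two receivers that are both less noisy than the eavesdropper. They left two questions open: what happens with more receivers, and what happens with limited key rates?

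We answer the second question for all the orderings just mentioned, and we weaken the ordering assumption. With two receivers and unlimited keys, it suffices that \emph{one} receiver is less noisy than the eavesdropper. The other channel may be arbitrary.

The first question has a new difficulty when two receivers are weaker than the eavesdropper and a third is stronger. In a superposition code, one weak receiver decodes the layer of the other. The strong receiver gains if that layer is randomized until the eavesdropper cannot decode it. But then a weak receiver without the right key cannot decode it either. For erasure channels, time division avoids this conflict and is optimal for all key rates. For Gaussian channels, dirty paper coding avoids it. For general degraded channels, an example shows that it causes a strict loss.

Section~\ref{sec:model} gives the model. The results are stated in Section~\ref{sec:results} and proved in Section~\ref{sec:proofs}. Section~\ref{sec:concl} lists what remains open.

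\subsection*{Notation}
Logarithms are binary and $[a]^+=\max\{a,0\}$. We write $X^i=(X_1,\dots,X_i)$, $X_i^n=(X_i,\dots,X_n)$, and $K_A=(K_l)_{l\in A}$. A Markov chain is written $U-X-Y$.

\section{BC with Independent Secret Keys}\label{sec:model}

A memoryless channel has input $X$, outputs $Y_1,\dots,Y_L$ at the receivers, and output $Z$ at the eavesdropper. Alphabets are finite except for Gaussian channels. The message $M$ and the keys $K_1,\dots,K_L$ are independent and uniform on finite sets.

\begin{definition}
A \emph{code} of length $n$ for key rates $R_1,\dots,R_L\in[0,\infty]$ consists of a message set, key sets of sizes at most $2^{nR_l}$, a stochastic encoder that maps $(M,K_1,\dots,K_L)$ to $X^n$, and decoders that estimate $M$ from $(Y_l^n,K_l)$. A rate $R$ is \emph{achievable} if a sequence of codes has $\liminf\frac1nH(M)\ge R$, vanishing average error probabilities, and $I(M;Z^n)\to0$. The \emph{secrecy capacity} $C$ is the supremum of the achievable rates.
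\end{definition}

The model of \cite{SKP} is the case $L=2$, $R_1=R_2=\infty$. Our converses use only $I(M;Z^n)=o(n)$.

\begin{definition}
An output $Y$ is \emph{less noisy} than $Z$, written $Y\succeq Z$, if $I(U;Y)\ge I(U;Z)$ whenever $U-X-(Y,Z)$. The output $Z$ is \emph{degraded} with respect to $Y$ if $P_{Z|X}$ is the composition of $P_{Y|X}$ with another channel.
\end{definition}

\section{Main Results}\label{sec:results}

\subsection{All Receivers but One Stronger than the Eavesdropper}

\begin{theorem}\label{th:main}
Let $Y_j\succeq Z$ for all $j<L$, and assume one of the following:
\begin{enumerate}
\item[(a)] $R_L\ge\max_{P_X}I(X;Z)$;
\item[(b)] $Y_L\succeq Z$;
\item[(c)] $Y_L$ is degraded with respect to each $Y_j$, $j<L$.
\end{enumerate}
Then $C$ is the largest $R$ for which there are $P_{QUX}$ and $r_l\in[0,R_l]$ with
\begin{subequations}\label{eq:main}
\begin{align}
R&\le r_j+I(X;Y_j|Q)-I(X;Z|Q),\qquad j<L,\label{eq:m1}\\
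R&\le r_L+I(U;Y_L|Q)-I(U;Z|Q),\label{eq:m2}\\
r_L&\le \min_l I(Q;Y_l)+I(U;Z|Q),\label{eq:m3}\\
\textstyle\sum_{l=1}^L r_l&\le \min_l I(Q;Y_l)+I(X;Z|Q),\label{eq:m4}
\end{align}
\end{subequations}
where $(Q,U)-X-(Y_1,\dots,Y_L,Z)$. It suffices to take $|\mathcal Q|\le|\mathcal X|+L+2$ and $|\mathcal U|\le|\mathcal X|+1$. In cases (a) and (b), $Q$ can be constant, and in case (b) also $U=X$.
\end{theorem}
\begin{IEEEproof}
The layer $Q$ carries one-time pads, and the remaining key bits randomize the layers $U$ and $X$. The converse identifies $r_l$ with what the eavesdropper learns about $K_l$ given $M$. See Section~\ref{sec:pmain}.
\end{IEEEproof}

Case (a) puts no condition on the channel of receiver $L$. Cases (b) and (c) allow all key rates, and (c) does not compare $Y_L$ with $Z$. For $L=1$, condition (c) is void and we recover the capacity in \cite{KL}.

\begin{corollary}\label{cor:two}
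If $L=2$, $R_1=R_2=\infty$, and $Y_1\succeq Z$, then for every channel $P_{Y_2|X}$,
\[
C=\max_{P_{UX}}\min\Big\{I(X;Y_1),\ I(U;Y_2),\ \tfrac12\big[I(X;Y_1)+I(U;Y_2)-I(U;Z)\big]\Big\}.
\]
\end{corollary}
\begin{IEEEproof}
Use case (a) with constant $Q$, and take the smallest $r_1,r_2\ge0$ allowed by \eqref{eq:m1} and \eqref{eq:m2}.
\end{IEEEproof}

Corollary~\ref{cor:two} contains Theorems 2, 6, 7, and 8 of \cite{SKP}, each of which also assumes an ordering between $Y_2$ and $Z$.

\subsection{Strongest Eavesdropper}

Let $C_{\rm sym}$ be the largest $R$ such that $(R,\dots,R)$ lies in the capacity region of the BC $P_{Y_1\cdots Y_L|X}$ with private messages and no secrecy constraint.

\begin{theorem}\label{th:strong}
If $Z\succeq Y_l$ for all $l$, then $C=\min\{C_{\rm sym},R_1,\dots,R_L\}$.
\end{theorem}
\begin{IEEEproof}
The one-time pad scheme of \cite{SKP} is optimal. See Section~\ref{sec:pstrong}.
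\end{IEEEproof}

\begin{remark}
Theorems~\ref{th:main} and \ref{th:strong} give $C$ for two receivers, every degraded ordering, and all key rates. Theorem~\ref{th:strong} also shows that the problem without any ordering contains the general BC. For that channel, Marton's inner bound is not tight \cite{HLL}, and the characterization in \cite{SS} uses auxiliary alphabets of unbounded size.
\end{remark}

\subsection{Erasure Channels}

Let $X$ be binary. Receiver $l$ observes $X$ with probability $q_l>0$ and an erasure otherwise. The corresponding probability for the eavesdropper is $q_Z>0$. Call the receivers in $\sS=\{j:q_j\ge q_Z\}$ \emph{strong} and those in the complement $\sW$ \emph{weak}. Define
\begin{align*}
t_l(R)&=\Big[\frac{R}{q_l}-\frac{R_l-R}{q_Z-q_l}\Big]^+,&& l\in\sW,\\
u_j(R)&=\Big[R-(q_j-q_Z)\Big(1-\sum_{l\in\sW}t_l(R)\Big)\Big]^+,&& j\in\sS,
\end{align*}
with $t_l=0$ if $R_l=\infty$.

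\begin{theorem}\label{th:erasure}
For every $L$ and all key rates, the secrecy capacity of the erasure BC is the largest $R$ with
\begin{equation}\label{eq:erasure}
R\le R_l\ \ (l\in\sW),\qquad u_j(R)\le R_j\ \ (j\in\sS),\qquad
\sum_{l\in\sW}\frac{R}{q_l}+\sum_{j\in\sS}\frac{u_j(R)}{q_Z}\le1 .
\end{equation}
\end{theorem}
\begin{IEEEproof}
Weak receiver $l$ is served for a fraction $R/q_l$ of the time. Its surplus key $R_l-R$ randomizes all of this interval except a fraction $t_l$ of the block, and the strong receivers obtain wiretap rate from the randomized part. The converse conditions on the weak receivers' keys in two opposite orders. See Section~\ref{sec:perasure}.
\end{IEEEproof}

\subsection{Gaussian Channels}

Let $Y_l=X+N_l$ and $Z=X+N_Z$, with zero-mean Gaussian noises of positive variances
\[
\sigma_1^2\le\dots\le\sigma_s^2\le\sigma_Z^2<\sigma_{s+1}^2\le\dots\le\sigma_L^2,\qquad 0\le s\le L,
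\]
and the constraint $\frac1n\mathbb E\|X^n\|^2\le P$. For $l\in\{1,\dots,L,Z\}$ put
\[
c_l(a,b)=\frac12\log\frac{b+\sigma_l^2}{a+\sigma_l^2},\qquad \delta_l(v)=c_l(0,v)-c_Z(0,v).
\]
Let $\bar C$ be the largest $R$ for which there are $0\le p_s\le\dots\le p_L=P$, $v\in[0,P]$, and $r_j\in[0,R_j]$, $j\le s$, with
\begin{subequations}\label{eq:g}
\begin{align}
R&\le r_j+\delta_j(v)\quad(j\le s),\qquad \textstyle\sum_{j\le s}r_j\le c_Z(0,p_s),\label{eq:g1}\\
R&\le\min\{R_l,\ c_l(p_{l-1},p_l)\}\quad(l>s),\label{eq:g2}\\
R&\le R_L+c_L(p_{L-1},v)-c_Z(p_{L-1},v),\qquad v\ge p_{L-1}.\label{eq:g3}
\end{align}
\end{subequations}
Condition \eqref{eq:g3} is omitted if $s=L$.

\begin{theorem}\label{th:gauss}
For every $L$ and all key rates, $\bar C-\frac12\le C\le\bar C$. Moreover, $C=\bar C$ if $s=0$, or if $R_l\ge c_Z(0,P)$ for all $l$ with $s<l<L$. In particular, $C=\bar C$ for all key rates if $L\le2$ or $s\ge L-1$.
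\end{theorem}
\begin{IEEEproof}
Achievability combines randomization by keys with dirty paper coding. The converse uses the concavity of entropy power. See Section~\ref{sec:pgauss}.
\end{IEEEproof}

\begin{corollary}
If $R_l\ge c_Z(0,P)$ for all $l$, and in particular for unlimited keys, $C$ is the largest $R$ with
\[
\sigma_Z^2\big(4^{\tau(R)}-1\big)4^{(L-s)R}+(4^R-1)\sum_{l=s+1}^L\sigma_l^2\,4^{(L-l)R}\le P,
\qquad \tau(R)=\sum_{j\le s}[R-\delta_j(P)]^+ .
\]
\end{corollary}
\begin{IEEEproof}
The choice $v=P$ is admissible and optimal. Compute the smallest $p_s,\dots,p_L$ allowed by \eqref{eq:g1} and \eqref{eq:g2}.
\end{IEEEproof}

\begin{remark}
A weak receiver may need a key that is longer than the message. For $P=2$ and $(\sigma_1^2,\sigma_Z^2,\sigma_2^2)=(3,4,5)$, the capacity with unlimited keys is about $0.168$. It is attained exactly when $R_1$ and $R_2$ reach thresholds of about $0.092$ and $0.200$.
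\end{remark}

\subsection{Eavesdropper in the Middle with Two Weak Receivers}

For a chain $X-Y_1-Z-Y_2-Y_3$ with unlimited keys, the natural candidate for the capacity is the layered expression
\begin{equation}\label{eq:layer}
\max_{U'-U-X}\min\big\{I(U';Y_3),\ I(U;Y_2|U'),\ I(X;Y_1)-I(U;Z)\big\}.
\end{equation}
With time-division auxiliaries it gives the capacity in Theorem~\ref{th:erasure}, and with Gaussian auxiliaries that in Theorem~\ref{th:gauss}. It is not achievable in general.

\begin{theorem}\label{th:counter}
There is a physically degraded channel $X-Y_1-Z-Y_2-Y_3$ with $|\mathcal X|=16$ for which \eqref{eq:layer} equals $1$, while $C\le37/38$ even with unlimited keys.
\end{theorem}
\begin{IEEEproof}
See Section~\ref{sec:pcounter}.
\end{IEEEproof}

\section{Proofs}\label{sec:proofs}

\subsection{Two Lemmas}

The first lemma is a layered form of the key-based coding in \cite{SKP}. Receiver $l$ uses the layers in $D_l$, and $\kappa_{il}$ is the rate of its key spent on layer $i$.

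\begin{lemma}\label{lem:code}
Let $Q,S_1,\dots,S_t$ be independent random variables on Polish spaces, and let $X$ be a stochastic function of them, with $\mathbb EX^2\le P$ in the Gaussian case. Put
\[
\rho_0=\min_lI(Q;Y_l),\qquad \rho_i=I(S_i;Z|Q,S_1,\dots,S_{i-1})\quad(1\le i\le t).
\]
Let $\kappa_{il}\ge0$ satisfy $\sum_l\kappa_{il}\le\rho_i$ for $0\le i\le t$, and $\sum_{i=0}^t\kappa_{il}\le R_l$ for all $l$. Then for any sets $D_l\subseteq\{1,\dots,t\}$,
\begin{equation}\label{eq:code}
C\ge\min_l\Big\{\kappa_{0l}+I(S_{D_l};Y_l|Q)-\sum_{i\in D_l}(\rho_i-\kappa_{il})\Big\}.
\end{equation}
\end{lemma}
\begin{IEEEproof}
See the Appendix.
\end{IEEEproof}

We also apply the lemma to blocks of $k$ channel uses, which multiplies $C$, $P$, and each $R_l$ by $k$.

For the converses, take two outputs $Y,Z$, a variable $V$ with $V-X^n-(Y^n,Z^n)$, and $G_i=(Y^{i-1},Z_{i+1}^n)$. Telescoping gives $H(Y^n|V)-H(Z^n|V)=\sum_i[H(Y_i|V,G_i)-H(Z_i|V,G_i)]$. This yields the identities of Csisz\'ar and K\"orner \cite{CK}:
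\begin{align}
I(V;Y^n)-I(V;Z^n)&=\textstyle\sum_i\big[I(V;Y_i|G_i)-I(V;Z_i|G_i)\big],\label{eq:id1}\\
I(X^n;Y^n|V)-I(X^n;Z^n|V)&=\textstyle\sum_i\big[I(X_i;Y_i|V,G_i)-I(X_i;Z_i|V,G_i)\big].\label{eq:id2}
\end{align}
If $Y\succeq Z$, both are nonnegative. Moreover, for $(G,G')-X-(Y,Z)$ we then have
\begin{equation}\label{eq:mono}
I(X;Y|G,G')-I(X;Z|G,G')\le I(X;Y|G)-I(X;Z|G),
\end{equation}
because the gap equals $I(G';Y|G)-I(G';Z|G)$.

\begin{lemma}\label{lem:conv}
For a sequence of codes achieving $R$, put $r_l=\frac1nI(K_l;Z^n|M)\le R_l$. There is $\hR=R-o(1)$ such that, for every receiver $l$ and every set $A$ of receivers,
\begin{align}
n\hR&\le I(M,K_l;Y_l^n),\label{eq:f1}\\
n\hR&\le nr_l+I(M,K_l;Y_l^n)-I(M,K_l;Z^n),\label{eq:f2}\\
n\textstyle\sum_{j\notin A}r_j&\le I(X^n;Z^n|M,K_A)\le I(X^n;Z^n),\label{eq:f3}\\
n\hR&\le nr_l+I(X^n;Y_l^n)-I(X^n;Z^n)&&\text{if }Y_l\succeq Z,\label{eq:f4}\\
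n\hR&\le I(K_l;Y_l^n|M,K_A)\le nR_l&&\text{if }Z\succeq Y_l,\ l\notin A.\label{eq:f5}
\end{align}
\end{lemma}
\begin{IEEEproof}
Fano's inequality gives \eqref{eq:f1}. Secrecy gives $I(M,K_l;Z^n)=nr_l+o(n)$, hence \eqref{eq:f2}. By independence, conditioning on further keys can only increase the information between a key and an output. With the chain rule, this gives \eqref{eq:f3}. Adding the nonnegative quantity \eqref{eq:id2} with $V=(M,K_l)$ to \eqref{eq:f2} gives \eqref{eq:f4}. If $Z\succeq Y_l$, then $I(M;Y_l^n)\le I(M;Z^n)=o(n)$ by \eqref{eq:id1}, and \eqref{eq:f5} follows from \eqref{eq:f1}.
\end{IEEEproof}

\subsection{Proof of Theorem \ref{th:main}}\label{sec:pmain}

\subsubsection{Proof of Achievability}
By the functional representation lemma \cite[App.~B]{EGK}, write $U=f(Q,S_1)$ and $X=g(Q,U,S_2)$ with $Q,S_1,S_2$ independent. Then $\rho_1=I(U;Z|Q)$ and $\rho_1+\rho_2=I(X;Z|Q)$. By \eqref{eq:m3}, the rate $r_L$ fits into layers $0$ and $1$. By \eqref{eq:m4}, the other rates $r_j$ fit into what remains of the three layers. Lemma~\ref{lem:code} with $D_L=\{1\}$ and $D_j=\{1,2\}$ gives \eqref{eq:m1} and \eqref{eq:m2}.

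\subsubsection{Proof of the Converse}
Let $T$ be an independent uniform time index and $X=X_T$. Put $V=(M,K_L)$ and $G_i=(Y_L^{i-1},Z_{i+1}^n)$. For each $l$ with $Y_l\succeq Z$, combining \eqref{eq:f4}, \eqref{eq:id2}, and \eqref{eq:mono} gives
\begin{equation}\label{eq:sl}
\hR\le r_l+I(X;Y_l)-I(X;Z).
\end{equation}
Also $\sum_lr_l\le I(X;Z)$ by \eqref{eq:f3}. In case (b), this is \eqref{eq:main} for $\hR$ with $U=X$ and constant $Q$.

In case (a), let $U_i=(V,G_i)$ and $U=(U_T,T)$. Then $I(V;Y_L^n)\le\sum_iI(U_i;Y_{L,i})$. As in the K\"orner--Marton outer bound \cite{Marton}, identity \eqref{eq:id2} gives
\begin{align*}
I(V;Y_L^n)+I(X^n;Z^n|V)&=I(X^n;Y_L^n)-\big[I(X^n;Y_L^n|V)-I(X^n;Z^n|V)\big]\\
&\le\textstyle\sum_i\big[I(U_i;Y_{L,i})+I(X_i;Z_i|U_i)\big].
\end{align*}
With \eqref{eq:f1}, and \eqref{eq:f3} for $A=\{L\}$, we obtain
\begin{equation}\label{eq:a}
\hR\le I(U;Y_L),\qquad \hR+\textstyle\sum_{j<L}r_j\le I(U;Y_L)+I(X;Z|U).
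\end{equation}
Now replace $r_L$ by $[\hR-I(U;Y_L)+I(U;Z)]^+$ and take $Q$ constant. Then \eqref{eq:m1} is \eqref{eq:sl}, and \eqref{eq:m2} holds by construction. The first part of \eqref{eq:a} gives $r_L\le I(U;Z)\le R_L$. Condition \eqref{eq:m4} follows from the second part if the new $r_L$ is positive, and from \eqref{eq:f3} otherwise.

In case (c), let $Q=(G_T,T)$ and $U=V$. Degradedness gives $\min_lI(Q;Y_l)=I(Q;Y_L)$. Condition \eqref{eq:m2} follows from \eqref{eq:f2} and \eqref{eq:id1}. For $V'\in\{V,X^n\}$, combining \eqref{eq:id1} with $I(V';Y_L^n)\le\sum_iI(V',G_i;Y_{L,i})$ gives
\[
I(V';Z^n)\le\textstyle\sum_i\big[I(G_i;Y_{L,i})+I(V';Z_i|G_i)\big].
\]
Since $nr_L\le I(V;Z^n)$ and $n\sum_lr_l\le I(X^n;Z^n)$, this proves \eqref{eq:m3} and \eqref{eq:m4}.

For \eqref{eq:m1}, fix $j<L$ and expand \eqref{eq:f4} by \eqref{eq:id2}. The $i$th term is conditioned on $(Y_j^{i-1},Z_{i+1}^n)$. Only marginal channels matter, so we may generate $Y_L$ from $Y_j$. Adding $Y_L^{i-1}$ to the conditioning then leaves the term unchanged. By \eqref{eq:mono}, removing $Y_j^{i-1}$ can only increase it. What remains is conditioned on $G_i$, which proves \eqref{eq:m1}.

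The cardinality bounds follow from the support lemma \cite[App.~C]{EGK}. For each value of $Q$, preserve the law of $X$ and the entropies of $Y_L$ and $Z$ given $U$. Then reduce $Q$, preserving $P_X$, all $H(Y_l|Q)$, $H(Z|Q)$, $H(Y_L|Q,U)$, and $H(Z|Q,U)$. Compactness lets us pass from $\hR$ to $R$. \done

\subsection{Proof of Theorem \ref{th:strong}}\label{sec:pstrong}

For $R<\min\{C_{\rm sym},R_1,\dots,R_L\}$, the strings $M\oplus K_l$ of $\lfloor nR\rfloor$ bits are uniform, mutually independent, and jointly independent of $M$. Send them with a private-message code.

Conversely, \eqref{eq:f5} gives $\hR\le\frac1nI(K_l;Y_l^n|M)\le R_l$. Given $M=m$, the keys are independent. Using them as the symbols of independent random codebooks on the $n$-fold channel shows that $(\frac1nI(K_l;Y_l^n|M=m))_l$ lies in the private-message capacity region. That region is convex, so averaging over $m$ gives $\hR\le C_{\rm sym}$. \done

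\subsection{Proof of Theorem \ref{th:erasure}}\label{sec:perasure}

\subsubsection{Proof of Achievability}
Let $R$ satisfy \eqref{eq:erasure}, so that $t_l=t_l(R)\le R/q_l$. In a block of length $k$, give each $l\in\sW$ two segments. The first has length $\lfloor kt_l\rfloor$ and carries a reliable code for receiver $l$, of rate below $q_l$ and tending to $q_l$. The second has length $\lfloor k(R/q_l-t_l)\rfloor$ and carries uniform bits. Let layer $S_l$ consist of the codeword index and these bits. All other positions carry uniform bits and form one further layer. Take $Q$ constant.

For $l\in\sW$ we have $I(S_l;Y_l^k)\ge kR-o(k)$ and
\[
\rho_l\le k\big[R+(R/q_l-t_l)(q_Z-q_l)\big]\le kR_l .
\]
Thus we may take $\kappa_{ll}=\rho_l$ and $D_l=\{l\}$. The further layer has $\rho\ge kq_Z(1-\sum_{l\in\sW}R/q_l)$, so it accommodates key rate $ku_j(R)$ for every $j\in\sS$. A strong receiver uses all layers, and its term in \eqref{eq:code} is
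\[
ku_j(R)+I(X^k;Y_j^k)-I(X^k;Z^k)\ge k\Big[u_j(R)+(q_j-q_Z)\Big(1-\sum_{l\in\sW}t_l\Big)\Big]\ge kR .
\]
Here the segments are independent and the coded ones contribute nonnegatively. Let $k\to\infty$.

\subsubsection{Proof of the Converse}
Let $E$ contain each time index independently with probability $q$. For $A\subseteq\sW$ define
\[
h(q)=\tfrac1nH(X_E|E),\qquad h_A(q)=\tfrac1nH(X_E|E,M,K_A).
\]
We have $h'(q)=\frac1n\sum_iH(X_i|X_{E\setminus\{i\}},E)$, and likewise for $h_A$. Hence all these functions vanish at $0$, are concave, and have slopes in $[0,1]$. For $l\in\sW\setminus A$, inequality \eqref{eq:f5} and $H(K_l)\le nR_l$ give $\hR\le R_l$ and
\begin{equation}\label{eq:e1}
h_A(q_l)-h_{A\cup\{l\}}(q_l)\ge\hR,\qquad h_A(q_Z)-h_{A\cup\{l\}}(q_Z)\le R_l .
\end{equation}
For nonempty $A$, let $q_-$ and $q_+$ be the smallest and largest $q_l$ with $l\in A$.

First add the members of $A$ in order of \emph{increasing} $q_l$. Each ratio $h_{A'}(q)/q$ is nonincreasing in $q$ and at most $1$. Induction with the first part of \eqref{eq:e1} therefore gives
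\begin{equation}\label{eq:e2}
\frac{h_A(q_+)}{q_+}\le1-\sum_{l\in A}\frac{\hR}{q_l}.
\end{equation}
Taking $A=\sW$ and using \eqref{eq:f3}, we obtain
\begin{equation}\label{eq:e3}
\sum_{j\in\sS}\frac{r_j}{q_Z}\le\frac{h_{\sW}(q_Z)}{q_Z}\le1-\sum_{l\in\sW}\frac{\hR}{q_l},
\end{equation}
which also holds if $\sW$ is empty.

Next let $m_A(q)=[h_A(q_Z)-h_A(q)]/(q_Z-q)$ for $q<q_Z$. This chord slope is nonincreasing in $q$. Subtracting the two parts of \eqref{eq:e1} gives
\[
m_{A'}(q_l)\le m_{A'\cup\{l\}}(q_l)+\frac{R_l-\hR}{q_Z-q_l},\qquad l\in\sW\setminus A'.
\]
Adding the members of $A$ in order of \emph{decreasing} $q_l$ yields
\begin{equation}\label{eq:e4}
m_\emptyset(q_+)\le m_A(q_-)+\sum_{l\in A}\frac{R_l-\hR}{q_Z-q_l}.
\end{equation}
By concavity, the chord of $h_A$ over $[q_-,q_Z]$ is no steeper than its chord over $[0,q_+]$. Thus $m_A(q_-)\le h_A(q_+)/q_+$, which links \eqref{eq:e4} to \eqref{eq:e2}. For $A=\{l:t_l(\hR)>0\}$ we obtain $m_\emptyset(q_+)\le1-\sum_{l\in\sW}t_l(\hR)$.

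Secrecy gives $h(q_Z)=h_\emptyset(q_Z)+o(1)$, and always $h\ge h_\emptyset$. So for $j\in\sS$, concavity of $h$ gives
\[
h(q_j)-h(q_Z)\le(q_j-q_Z)\frac{h(q_Z)-h(q_+)}{q_Z-q_+}\le(q_j-q_Z)\Big(1-\sum_{l\in\sW}t_l(\hR)\Big)+o(1).
\]
If $A$ is empty, the final bound follows from $h'\le1$. Now \eqref{eq:f4} shows that $u_j(\hR)\le r_j+o(1)$. Together with $r_j\le R_j$ and \eqref{eq:e3}, this proves \eqref{eq:erasure} in the limit. \done

\subsection{Proof of Theorem \ref{th:gauss}}\label{sec:pgauss}

\subsubsection{Proof of the Converse}
For $N>0$, an independent standard Gaussian vector $G^n$, and discrete $V$, let
\[
\varphi(N|V)=\frac1{2\pi e}\,2^{\frac2nh(X^n+\sqrt NG^n|V)},
\]
where $h$ now denotes differential entropy. Write $\varphi(N)$ when there is no conditioning. We use three facts:
\begin{itemize}
\item $N\le\varphi(N|V)\le P+N$;
\item $\varphi(N|V)-N$ is nondecreasing in $N$, by the conditional entropy power inequality \cite{Bergmans};
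\item $\varphi(N)$ is concave in $N$, by Costa's theorem \cite{CostaEPI}.
\end{itemize}
If $s=L$, the first two facts give $\varphi(\sigma_j^2)/\varphi(\sigma_Z^2)\le(P+\sigma_j^2)/(P+\sigma_Z^2)$. Then \eqref{eq:f3} and \eqref{eq:f4} give \eqref{eq:g1} with $v=P$. Assume from now on that $s<L$.

For $l>s$, let $V_l=(M,K_l,\dots,K_L)$ and $p_{l-1}=\varphi(\sigma_l^2|V_l)-\sigma_l^2$. Let $p_L=P$. For $s<l<L$, the second fact gives $\varphi(\sigma_l^2|V_{l+1})\le p_l+\sigma_l^2$. Hence $p_{l-1}\le p_l$, and by \eqref{eq:f5},
\[
\hR\le\frac12\log\frac{\varphi(\sigma_l^2|V_{l+1})}{\varphi(\sigma_l^2|V_l)}\le c_l(p_{l-1},p_l).
\]
For $l=L$ the same bound follows from \eqref{eq:f1}. With $\hR\le R_l$ from \eqref{eq:f5}, this proves \eqref{eq:g2}. Similarly $\varphi(\sigma_Z^2|V_{s+1})\le p_s+\sigma_Z^2$, so \eqref{eq:f3} gives $\sum_{j\le s}r_j\le c_Z(0,p_s)$.

The ratio $\varphi(\sigma_L^2)/\varphi(\sigma_Z^2)$ is at least $(P+\sigma_L^2)/(P+\sigma_Z^2)$ by the first two facts. It is at most $\sigma_L^2/\sigma_Z^2$ because $I(X^n;Y_L^n)\le I(X^n;Z^n)$. Hence there are $v\in[0,P]$ and $\gamma>0$ such that $\varphi(N)=\gamma(v+N)$ at both $N=\sigma_Z^2$ and $N=\sigma_L^2$. By concavity, $\varphi(\sigma_j^2)\le\gamma(v+\sigma_j^2)$ for $j\le s$. Therefore $I(X^n;Y_j^n)-I(X^n;Z^n)\le n\delta_j(v)$, and \eqref{eq:f4} completes \eqref{eq:g1}.

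Finally, \eqref{eq:f2} and $\varphi(\sigma_Z^2|V_L)\le p_{L-1}+\sigma_Z^2$ give
\[
\hR\le R_L+\frac12\log\frac{\varphi(\sigma_L^2)\,\varphi(\sigma_Z^2|V_L)}{\varphi(\sigma_Z^2)\,\varphi(\sigma_L^2|V_L)}
\le R_L+c_L(p_{L-1},v)-c_Z(p_{L-1},v).
\]
If $v<p_{L-1}$, raise $v$ to $p_{L-1}$. This preserves \eqref{eq:g1}, since $\delta_j$ is nondecreasing, and reduces \eqref{eq:g3} to $\hR\le R_L$. Thus $\hR\le\bar C$.

\subsubsection{Proof of Achievability}
Let $R>0$ satisfy \eqref{eq:g}. If $s=0$, use one-time pads as in Section~\ref{sec:pstrong} with a Gaussian superposition code. If $s=L$, apply Lemma~\ref{lem:code} with the single layer $S_1=X\sim\mathcal N(0,P)$.

Now let $0<s<L$ and $R_l\ge c_Z(0,P)$ for $s<l<L$. We construct
\[
X=Q+\xi_L+\dots+\xi_{s+1}+\xi_s
\]
from independent zero-mean Gaussian terms. The variance is $P-v$ for $Q$, $v-p_{L-1}$ for $\xi_L$, $p_l-p_{l-1}$ for $\xi_l$ with $s<l<L$, and $p_s$ for $\xi_s$. For $s<l<L$ put
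\[
B_l=\xi_{l+1}+\dots+\xi_L,\qquad \alpha_l=\frac{p_l-p_{l-1}}{p_l+\sigma_l^2},\qquad U_l=\xi_l+\alpha_lB_l .
\]
Costa's dirty paper identity \cite{CostaDPC} states that $I(U_l;Y_l|Q)-I(U_l;B_l)=c_l(p_{l-1},p_l)$.

To obtain independent layers we follow Li and El Gamal \cite{LEG}. Their strong functional representation lemma says that if $J=I(U;B)<\infty$, then $U=g(B,S)$ for some $S$ independent of $B$ with $H(U|S)\le J+\log(J+1)+4$. Apply it to $k$ i.i.d.\ copies of $(U_l,B_l)$, which gives $g_l$ and $S_l$. Set $S_L=\xi_L^k$ and $S_s=\xi_s^k$, and take $Q^k$ and all the $S_l$ independent. For $l=L-1,\dots,s+1$ in turn, define
\[
\xi_l^k=g_l(B_l^k,S_l)-\alpha_lB_l^k .
\]
Given $Q^k,S_L,\dots,S_{l+1}$, this vector is i.i.d.\ $\mathcal N(0,p_l-p_{l-1})$. So the terms of $X^k$ have exactly the required joint law. Moreover,
\[
I(S_l;Y_l^k|Q^k)\ge I(U_l^k;Y_l^k|Q^k)-H(U_l^k|S_l)\ge k\,c_l(p_{l-1},p_l)-O(\log k).
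\]

Apply Lemma~\ref{lem:code} with the layers in the order $S_L,\dots,S_s$. The layers after $S_l$ add independent Gaussian noise of variance $p_{l-1}$, so
\[
\rho_0=kc_L(v,P),\quad\rho_L=kc_Z(p_{L-1},v),\quad\rho_l=kc_Z(p_{l-1},p_l)\ \ (s<l<L),\quad\rho_s=kc_Z(0,p_s).
\]
For $s<l<L$, take $D_l=\{l\}$ and $\kappa_{ll}=\rho_l\le kR_l$. The term in \eqref{eq:code} is then at least $kR-O(\log k)$. For receiver $L$, take $D_L=\{L\}$ and $\kappa_{0L}+\kappa_{LL}=\min\{kR_L,\rho_0+\rho_L\}$. Its term is
\[
k\min\big\{R_L+c_L(p_{L-1},v)-c_Z(p_{L-1},v),\ c_L(p_{L-1},P)\big\}\ge kR .
\]
Each receiver $j\le s$ uses all layers and places key rate $kr_j$ in $S_s$. Its term is $k[r_j+\delta_j(v)]\ge kR$. Let $k\to\infty$.

\subsubsection{Proof of the Half-Bit Bound}
Let $s<L$, and let $R>\frac12$ satisfy \eqref{eq:g}. Put $p_l'=\max\{p_l,\min\{P,\sigma_Z^2\}\}$. For $l>s$,
\[
c_l(p'_{l-1},p'_l)\ge c_l(p_{l-1},p_l)-c_l(0,\sigma_Z^2)\ge R-\tfrac12 .
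\]
Hence there are superposition codes of length $k$ and power $P-p_s'$ that deliver independent uniform messages $S_l$, of rates increasing to $R-\frac12$, to all receivers $l>s$ despite additional Gaussian noise of variance $p_s'$. Take these messages as layers, followed by an additive i.i.d.\ $\mathcal N(0,p_s')$ layer $S_s$. Take $Q$ constant.

For $l>s$ we have $\rho_l\le H(S_l)\le kR_l$. With $\kappa_{ll}=\rho_l$ and $D_l=\{l\}$, the term in \eqref{eq:code} is at least $k(R-\frac12)-o(k)$. Since $\rho_s=kc_Z(0,p_s')$, the last layer accommodates the key rates $kr_j$. Receiver $j\le s$ uses all layers, and by \eqref{eq:mono} its term is at least $k[r_j+\delta_j(p_s')]$.

It remains to check that $\delta_j(P)-\delta_j(p_s')\le\frac12$. This is trivial if $p_s'=P$. Otherwise $p_s'\ge\sigma_Z^2$, and
\[
\delta_j(P)-\delta_j(p_s')\le\frac12\log\frac{p_s'+\sigma_Z^2}{p_s'+\sigma_j^2}\le\frac12 .
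\]
Thus $C\ge R-\frac12$. \done

\subsection{Proof of Theorem \ref{th:counter}}\label{sec:pcounter}

The input is $X=(B_1,B_2,B_3,F)\in\{0,1\}^4$. At each use, the channel draws a uniform permutation $\pi$ of $\{1,2,3\}$. With $(A,A',A'')=(B_{\pi(1)},B_{\pi(2)},B_{\pi(3)})$, the outputs are
\[
Y_1=(\pi,A,A',A'',F),\quad Z=(\pi,A,A',F),\quad Y_2=(\pi,A,A'\oplus F),\quad Y_3=(\pi,A).
\]
Each output is a function of the preceding one. For uniform $X$, $U=X$, and $U'=(B_1,B_2,B_3)$, all three terms of \eqref{eq:layer} equal $1$. Since $I(X;Y_3)\le1$, this is the maximum.

Let $R=1-d$ be achievable. Below, letters denote sequences of length $n$. All information quantities are conditioned on $\pi^n$ and divided by $n$, and $o(1)$ terms are suppressed. Because $\pi^n$ is uniform and independent of the message, the keys, and the input, these quantities are invariant under permutations of $A,A',A''$.

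By \eqref{eq:f1} for receiver 3, $H(A|M,K_3)\le d$, and hence also $H(A'|M,K_3)\le d$. Put $V=(M,K_2)$. Secrecy and the independence of the keys give
\begin{equation}\label{eq:c1}
I(V;A)\le I(K_2;A|M,K_3)\le d,\qquad I(V;A,A')\le2d .
\end{equation}
By \eqref{eq:f3}, $r_1+r_2\le H(A,A',F|M,K_3)\le1+2d$. By \eqref{eq:f5} and degradedness, $r_2\ge1-d$. So $r_1\le3d$, and \eqref{eq:f4} for receiver 1 gives $H(A''|A,A',F)\ge1-4d$. By symmetry, $H(A)$ and $H(A'|A)$ are both at least $1-4d$. With \eqref{eq:c1} this yields
\begin{equation}\label{eq:c2}
H(A,A'|V)\ge2-10d,\qquad I(A;A''|V)\le10d .
\end{equation}

For receiver 2, \eqref{eq:f1} and \eqref{eq:c1} give $1-d\le d+1-H(A'\oplus F|A,V)$. Thus $H(A'\oplus F|A,V)\le2d$, and the same holds with $A''$ in place of $A$. Consequently
\[
H(A'\oplus F|V)\le H(A'\oplus F|A,V)+H(A'\oplus F|A'',V)+I(A;A''|V)\le14d .
\]
By symmetry $H(A\oplus F|V)\le14d$, so $H(A\oplus A'|V)\le28d$ and $H(A,A'|V)\le1+28d$. Comparison with \eqref{eq:c2} gives $d\ge1/38$. \done

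\section{Conclusion}\label{sec:concl}

The two questions left open in \cite{SKP}, on the number of receivers and on limited keys, are answered jointly for erasure channels. They are also answered jointly for degraded discrete and Gaussian channels in which at most one receiver is weaker than the eavesdropper or all of them are. For Gaussian channels with long keys, capacity is now known for any number of receivers.

Two cases of ordered channels remain unresolved, and both have a strong receiver together with at least two weak ones. For Gaussian channels in which a weak receiver other than the weakest has a short key, we have determined capacity only within half a bit. For general degraded discrete channels, we have shown that the layered formula fails but have not found its replacement.

\appendix[Proof of Lemma \ref{lem:code}]

Every quantity in the lemma is built from terms $I(Q,S_D;Y_l)$ and $I(Q,S_D;Z)$. These are finite and converge under successively finer finite quantizations of $Q$ and the $S_i$. Quantization preserves independence, and the law of $X$ is unchanged if $X$ is drawn from its conditional law given the quantized values. After an arbitrarily small reduction of the $\kappa_{il}$, we may therefore assume that $Q$ and the $S_i$ are finite.

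\emph{Encoding.} Fix $\epsilon>0$ and let $M$ have $\lfloor nR\rfloor$ bits. Take disjoint pieces $K_{il}$ of $K_l$, of $\lfloor n[\kappa_{0l}-\epsilon]^+\rfloor$ bits for $i=0$ and $\lfloor n\kappa_{il}\rfloor$ bits for $i\ge1$. Let $W_l$ be the modulo-2 sum of $K_{0l}$ and the leading bits of $M$, padded with zeros if necessary. Put $W=(W_1,\dots,W_L)$. For $i\ge1$, let $J_i$ consist of $K_{i1},\dots,K_{iL}$ and private random bits, with $\lceil n(\rho_i+\epsilon)\rceil$ bits in total. Then $M,W,J_1,\dots,J_t$ are independent and uniform.

The codebook $\sC$ consists of independent words $Q^n(w)$ and $S_i^n(m,j_i)$, with letters drawn i.i.d.\ from $P_Q$ and $P_{S_i}$. The encoder generates $X^n$ letter by letter from $\mathbf Q=Q^n(W)$ and the words $\mathbf S_i=S_i^n(M,J_i)$. Averaged over $\sC$, the selected words, the input, and the outputs are i.i.d.\ with the given law.

\emph{Reliability.} The rate of $W$ is zero or at most $\rho_0-\epsilon$. So each receiver $l$ decodes $W$ and decrypts the leading bits of $M$. If these are not all of $M$, it tests every tuple $(m,j_{D_l})$ that is consistent with these bits and with its key. A tuple passes if the information density between its words and $Y_l^n$, given $\mathbf Q$, exceeds $n[I(S_{D_l};Y_l|Q)-\epsilon]$.

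The true tuple passes with probability tending to one. For $m\ne M$, all words of the tuple are independent of $(\mathbf Q,Y_l^n)$, so it passes with probability at most $2^{-n[I(S_{D_l};Y_l|Q)-\epsilon]}$. The logarithm of the number of tuples is at most
\[
n\Big[R-\kappa_{0l}+\sum_{i\in D_l}(\rho_i-\kappa_{il})+(t+1)\epsilon\Big]+O(1).
\]
Thus the error probability vanishes if $R+(t+2)\epsilon$ is below the right side of \eqref{eq:code}.

\emph{Secrecy.} Let $\sC_i=(S_i^n(M,j))_j$ be the list of words of layer $i$ for the transmitted message. It has $N_i\ge2^{n(\rho_i+\epsilon)}$ entries. Since $M$ is independent of $(\sC,\mathbf Q)$,
\[
I(M;Z^n|\sC)\le I(M,\sC;Z^n|\mathbf Q)=\sum_iI(\sC_i;Z^n|\mathbf Q,\sC_{<i})\le\sum_iI(\sC_i;Z^n|\mathbf Q,\mathbf S_{<i}).
\]
In the last step, conditioning on $\mathbf S_{<i}$ cannot decrease the term, because $\sC_i$ is independent of $(\mathbf Q,\sC_{<i},\mathbf S_{<i})$. After that, $\sC_{<i}$ is independent of $(\sC_i,Z^n)$ and can be dropped.

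Let $\imath_i$ be the information density between $\mathbf S_i$ and $Z^n$ given $(\mathbf Q,\mathbf S_{<i})$. Applying Jensen's inequality to the words that were not selected gives the resolvability bound of \cite{Hayashi,HK}:
\[
I(\sC_i;Z^n|\mathbf Q,\mathbf S_{<i})\le\mathbb E\log\big(1+2^{\imath_i}/N_i\big)\le\frac{\mathbb E\,2^{\theta\imath_i}}{\theta N_i^{\theta}\ln2},\qquad0<\theta\le1 .
\]
Here $\imath_i$ is a sum of $n$ i.i.d.\ terms with mean $\rho_i$, each bounded above because $S_i$ is finite. For small $\theta$, the bound therefore decays exponentially in $n$.

By Markov's inequality, some codebook has both vanishing error probabilities and vanishing leakage. In the Gaussian case, append $\lceil\epsilon n\rceil$ zero inputs. The power constraint then holds with probability at least $\epsilon/(1+\epsilon)$ over $\sC$, so one codebook meets all three requirements for large $n$. Let $\epsilon\to0$. \done

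\end{document}
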